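\documentclass{amsart}

\usepackage{amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Pf}{Pf}
\newcommand{\Fq}{{\mathbb F}_q}

\begin{document}

\title[Symplectic and alternating invariants]{Elementary proofs of the failure
of F-purity and F-regularity for symplectic and alternating invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $G$ be a finite group acting linearly on a polynomial ring $R$ over a field
$K$ of characteristic $p>0$. When $p$ does not divide $|G|$, averaging over the
group splits the inclusion $R^G \subseteq R$, and $R^G$ is F--regular.
A.~K.~Singh proved two theorems on what can happen when $p$ divides $|G|$,
\cite{Singh}. The first says that the invariants of $Sp_{2n}(\Fq)$, in its
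natural representation, are not F--pure if $n=2$, or if $n \ge 2$ and
$q \ge 4n-4$. The second, which extends work of D.~Glassbrenner, \cite{Gl},
says that for odd $p$ the invariants of the alternating group $A_n$ are
F--regular exactly when $p$ does not divide $|A_n|$. More recently M.~Hashimoto
and Singh gave groups of order $p^3$, acting on four variables, whose invariants
are not F--pure, \cite[\S 5]{HS}.

\medskip

We shall give short proofs of both theorems, in which neither ring of invariants
is computed. For the symplectic group, the only earlier proof known to us is
Singh's. It rests on the theorem of D.~Carlisle and P.~Kropholler which presents
$R^G$ by generators and relations, \cite[Theorem 8.3.11]{Benson}. It continues
with an analysis of exponents in base $q$, and uses computer calculations for
$Sp_4({\mathbb F}_2)$ and $Sp_4({\mathbb F}_3)$. The proof below needs none of
these three steps. It has no separate cases, and it applies to every $n \ge 2$
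and every $q$, so that the hypothesis $q \ge 4n-4$ is removed as well, see
Theorem \ref{T:sp}.

\medskip

We use the same ideal as Singh, and the same element of its Frobenius closure.
The identities of Section 3 are also not new: they come from L.~E.~Dickson,
\cite{Dickson}, and from the elementary part of the work of Carlisle and
Kropholler, see \cite[Chapter 8]{Benson} and \cite{KMS}. They take only a few
lines to derive, and we include the derivations. To these we add two
observations. The terms of a Pfaffian show at a glance that the element is in
the Frobenius closure, and a count of roots shows that it is not in the ideal.
The count is a variant of the familiar orbit argument for invariants which do
not vanish at a fixed point; see \cite{KS} for degree bounds of that kind.

\medskip

The last section treats the alternating group. Singh derives his theorem from a
congruence for the Vandermonde determinant, which he reaches through three
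lemmas, \cite[Lemmas 5.2--5.4]{Singh}. The subject was revisited by L.~Smith in
terms of Hilbert ideals, \cite{Smith}. The theorem is now also a special case of
general results on groups without pseudoreflections, proved by A.~Broer using
the different, \cite{Broer}, and by K.~Goel, J.~Jeffries and Singh using local
cohomology, \cite[Corollary 4.2 and Theorem 4.4]{GJS}. We keep Singh's
congruence, and obtain it by induction from a single column operation.

\section{Frobenius closure and tight closure}

The terminology is that of \cite{HH} and \cite{Singh}. Let $A$ be a Noetherian
domain of characteristic $p$, and $I$ an ideal. If $Q$ is a power of $p$, then
$I^{[Q]}$ is the ideal generated by the $Q\,$th powers of the elements of $I$.
An element $u$ lies in the {\it Frobenius closure}\/ $I^F$ if $u^Q \in I^{[Q]}$
for some $Q$. It lies in the {\it tight closure}\/ $I^*$ if there is a nonzero
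$c \in A$ with $cu^Q \in I^{[Q]}$ for all large $Q$. The ring $A$ is
{\it F--pure}\/ if $I^F=I$ for every $I$, and {\it F--regular}\/ if $I^*=I$ for
every ideal of every localization of $A$.

\medskip

Two basic facts will be used, and only in Section 5. Suppose that $A$ is a
subring of a polynomial ring $R$ over a field, and that $R$ is module--finite
over $A$.

\begin{itemize}
\item[(a)] If $A$ is a direct summand of $R$ as an $A$--module, then $A$ is
F--regular, \cite[\S 4]{HH}.
\item[(b)] If $A$ is F--regular, then $IR \cap A = I$ for every ideal $I$ of
$A$.
\end{itemize}

To see (b), take a linear retraction of the fraction field of $R$ onto that of
$A$ and clear denominators. This gives an $A$--linear map $\phi: R \to A$ with
$\phi(1) \ne 0$. If $u \in IR \cap A$, then $u^Q \in I^{[Q]}R$, so
$\phi(1)u^Q \in I^{[Q]}$ for all $Q$, and $u \in I^* = I$.

\section{Identities among symplectic invariants}

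Let $K$ be any field containing $\Fq$, and let $R=K[X_1,\dots,X_{2n}]$. The
group $G=Sp_{2n}(\Fq)$ consists of the matrices over $\Fq$ which preserve the
alternating form
$$
B(u,w) = u_1w_2-u_2w_1+\dots+u_{2n-1}w_{2n}-u_{2n}w_{2n-1}.
$$
Write $v_i$ for the column vector with entries $X_1^{q^i},\dots,X_{2n}^{q^i}$. A
matrix $g \in G$ acts on $R$ by the substitution $v_0 \mapsto gv_0$. As its
entries are in $\Fq$, it sends each $v_i$ to $gv_i$. Hence the forms
$$
\xi_i = B(v_0,v_i)
      = \sum_{k=1}^n \bigl(X_{2k-1}X_{2k}^{q^i}-X_{2k}X_{2k-1}^{q^i}\bigr),
\qquad i \ge 1,
$$
are invariant. Note that $B(v_i,v_j)=\xi_{j-i}^{q^i}$ for $i<j$.

\medskip

For an $\Fq$--subspace $W$ of $\Fq X_1+\dots+\Fq X_{2n}$, set
$P_W(T)=\prod_{w \in W}(T-w)$. This polynomial involves only the powers
$T^{q^j}$. Indeed, if that is true for $W$, and $u \notin W$, then
$$
P_{W+\Fq u}(T)=\prod_{b \in \Fq}\bigl(P_W(T)-bP_W(u)\bigr)
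              =P_W(T)^q-P_W(u)^{q-1}P_W(T).
$$
Take $W$ to be the whole space, and write $P_W(T)=\sum_{j=0}^{2n}c_jT^{q^j}$,
where $c_{2n}=1$. The $c_j$ lie in $R^G$ because $G$ permutes $W$; up to sign
they are Dickson's invariants. Each variable is a root of $P_W$, so
$$
c_0v_0+c_1v_1+\dots+c_{2n-1}v_{2n-1}+v_{2n}=0.
$$
Let $L=\det(v_0,\dots,v_{2n-1})$, which is nonzero since the monomials in its
expansion are distinct. Substituting for $v_{2n}$ gives
$L^q=\det(v_1,\dots,v_{2n})=c_0L$, so $c_0=L^{q-1}$. Applying $B(v_1,-)$ to the
displayed relation now yields
\begin{equation}\label{E:rel}
\xi_{2n-1}^q = L^{q-1}\xi_1-\sum_{i=1}^{2n-2}c_{i+1}\xi_i^q .
\end{equation}

\medskip

Recall that the Pfaffian of an alternating matrix $(a_{ij})$ of size $2n$ is the
sum, over the partitions of the index set into $n$ pairs $\{i<j\}$, of the
products $\pm\prod a_{ij}$. It satisfies $\Pf(M^tJM)=\det(M)\Pf(J)$ for $J$
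alternating and $M$ square, \cite[\S 5]{Bourbaki}. Let $J$ be the matrix of $B$,
which has Pfaffian $1$, and let $M=(v_0,\dots,v_{2n-1})$. The entries of $M^tJM$
are the $B(v_i,v_j)$, and therefore
\begin{equation}\label{E:pf}
L=\sum \pm \prod_{\{i<j\}} \xi_{j-i}^{q^i},
\end{equation}
where the sum is over the partitions of $\{0,1,\dots,2n-1\}$ into $n$ pairs.

\section{Symplectic invariants are not F--pure}

We keep the notation of the previous section. The case of four variables shows
how the two identities are used.

\begin{ex}
For $n=2$, equations \eqref{E:pf} and \eqref{E:rel} read
$$
L=\xi_1\xi_1^{q^2}-\xi_2\xi_2^q+\xi_3\xi_1^q
\qquad\text{and}\qquad
\xi_3^q=L^{q-1}\xi_1-c_2\xi_1^q-c_3\xi_2^q .
$$
Thus $L$, and with it $\xi_3^q$, belongs to $(\xi_1^q,\xi_2^q)R^G$. For $q=2$
and $q=3$, expanding $L^{q-1}$ gives the two formulas for $c_0$ which were found
by computer in \cite[Example 4.1]{Singh}.
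\end{ex}

The next lemma is all that we need to know about arbitrary elements of $R^G$.
Write $x=X_1$, $y=X_2$ and $z=(X_3,\dots,X_{2n})$, and let $B'$ be the
restriction of $B$ to the last $2n-2$ coordinates. For $a \in \Fq^{2n-2}$ and
$b \in \Fq$, the substitution
$$
\sigma_{a,b}:(x,y,z) \longmapsto \bigl(x+by+B'(a,z),\ y,\ z+ya\bigr)
$$
belongs to $G$. Indeed, applied to two vectors $(x,y,z)$ and $(x',y',z')$, it
adds $y'B'(a,z)-yB'(a,z')$ to $xy'-yx'$, and subtracts the same amount from
$B'(z,z')$.

\begin{lem}\label{L:low}
If $f \in R^G$ has degree less than $q^{2n-1}$, then $f(x,0,z)=f(0,0,z)$. In
particular, no monomial $x^d$ with $d>0$ occurs in $f$.
\end{lem}

\begin{proof}
Any $h \in R$ which is fixed by all the $\sigma_{0,b}$ is a polynomial in $y$,
$z$ and
$$
N=\prod_{b \in \Fq}(x-by)=x^q-xy^{q-1}.
$$
This follows by induction on the degree: $h-h(0,y,z)$ vanishes at each $x=by$,
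so it is divisible by $N$, and the quotient is again fixed by the
$\sigma_{0,b}$.

Applying this to $f$ and setting $y=0$, we get $f(x,0,z)=F(x^q)$, where $F(T)$
is a polynomial over $K[z]$ of degree less than $q^{2n-2}$. Invariance under
$\sigma_{a,0}$, evaluated at $x=y=0$, says that $F\bigl(B'(a,z)^q\bigr)=F(0)$.
Since $B'$ is non--degenerate, the $q^{2n-2}$ elements $B'(a,z)^q$ of the domain
$K[z]$ are distinct. Hence $F(T)-F(0)$ has more roots than its degree allows,
and is zero.
\end{proof}

\begin{thm}\label{T:sp}
Let $K$ be a field containing $\Fq$, and let $G=Sp_{2n}(\Fq)$ act naturally on
$R=K[X_1,\dots,X_{2n}]$, where $n \ge 2$. Then $R^G$ is not F--pure. More
precisely, if $I=(\xi_1,\dots,\xi_{2n-2})R^G$, then $\xi_{2n-1}^q \in I^{[q]}$
but $\xi_{2n-1} \notin I$.
\end{thm}

\begin{proof}
Since $n \ge 2$, every partition in \eqref{E:pf} has a pair $\{i<j\}$ which does
not contain $0$. For this pair $i \ge 1$ and $j-i \le 2n-2$, so the factor
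$\xi_{j-i}^{q^i}$ lies in $I^{[q]}$. Hence $L \in I^{[q]}$, and \eqref{E:rel}
gives $\xi_{2n-1}^q \in I^{[q]}$.

Suppose that $\xi_{2n-1}=\sum_{i=1}^{2n-2}f_i\xi_i$ with $f_i \in R^G$. We may
take $f_i$ to be homogeneous of degree $d_i=q^{2n-1}-q^i$. The monomial
$x^{q^{2n-1}}y$ occurs in $\xi_{2n-1}$, and the only monomial of $\xi_i$ which
divides it is $x^{q^i}y$. So $x^{d_i}$ occurs in $f_i$ for some $i$. As
$0<d_i<q^{2n-1}$, this contradicts Lemma \ref{L:low}.
\end{proof}

This contains \cite[Theorem 4.2 and Corollary 4.3]{Singh}. The remaining
hypothesis $n \ge 2$ is necessary, because the invariants of
$Sp_2(\Fq)=SL_2(\Fq)$ form a polynomial ring, \cite{Dickson}.

\begin{cor}
Let $n \ge 2$, and let $H$ be a subgroup of $Sp_{2n}(\Fq)$ which contains all
the $\sigma_{a,b}$. Then $R^H$ is not F--pure.
\end{cor}

\begin{proof}
We have $\xi_{2n-1}^q \in (IR^H)^{[q]}$ since $R^G \subseteq R^H$. The proof of
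Lemma \ref{L:low} uses only the $\sigma_{a,b}$, so the argument above also shows
that $\xi_{2n-1} \notin IR^H$.
\end{proof}

\section{Invariants of the alternating group}

Now let $R=K[X_1,\dots,X_n]$, with $A_n$ permuting the variables. Write
$e_1,\dots,e_n$ for the elementary symmetric functions. The ideal
$E=(e_1,\dots,e_n)R$ contains every symmetric form of positive degree. The
Vandermonde determinant
$$
\Delta=\det\bigl(X_j^{\,i-1}\bigr)_{1 \le i,j \le n}=\prod_{i>j}(X_i-X_j)
$$
is fixed by $A_n$, and changes sign under a transposition. The following
congruence is \cite[Lemma 5.4]{Singh}, for which we give a direct proof.

\begin{lem}\label{L:vdm}
We have $\Delta \equiv n!\,X_2X_3^2 \dotsm X_n^{n-1} \pmod E$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $\Delta'$ and $e_i'$
be the corresponding polynomials in $X_2,\dots,X_n$. Add all the other columns
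of the Vandermonde matrix to the first. The entries of that column become the
power sums $\sum_j X_j^{i-1}$, so modulo $E$ they are $n,0,\dots,0$. Expanding
along this column,
$$
\Delta \equiv n\,X_2 \dotsm X_n\,\Delta' \pmod E .
$$
By induction, $\Delta' \equiv (n-1)!\,X_3X_4^2 \dotsm X_n^{n-2}$ modulo
$(e_1',\dots,e_{n-1}')$. It remains to note that $X_2 \dotsm X_n\,e_i' \in E$,
because $e_i' \equiv e_i \pmod{X_1}$ and $X_1X_2 \dotsm X_n=e_n$.
\end{proof}

\begin{thm}\label{T:alt}
Let $K$ be a field of odd characteristic $p$, and let $n \ge 2$. The following
are equivalent:
\begin{enumerate}
\item $p$ does not divide $|A_n|=n!/2$;
\item $R^{A_n}$ is a direct summand of $R$ as an $R^{A_n}$--module;
\item $R^{A_n}$ is F--regular.
\end{enumerate}
\end{thm}

\begin{proof}
Averaging over $A_n$ gives $(1) \Rightarrow (2)$, and $(2) \Rightarrow (3)$ is
fact (a) of Section 2.

Assume that (3) holds and that $p$ divides $|A_n|$. Then $\Delta \in E$ by Lemma
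\ref{L:vdm}. By fact (b) we can write $\Delta=\sum f_ie_i$ with
$f_i \in R^{A_n}$, and we may take each $f_i$ to be homogeneous of degree less
than $\deg\Delta$. The polynomial $f_i-\tau f_i$ is the same for all
transpositions $\tau$, and the choice $\tau=(j\ k)$ shows that $X_j-X_k$ divides
it. It is therefore divisible by $\Delta$, and so is zero for reasons of degree.
Thus every $f_i$ is symmetric, and hence so is $\Delta$. This gives
$\Delta=-\Delta$, which is impossible since $p$ is odd.
\end{proof}

\begin{rem}
Theorem \ref{T:alt} is \cite[Theorem 5.5]{Singh}. The proof above does not use
the presentation of $R^{A_n}$ as a hypersurface, or the tight closure theory of
Gorenstein rings.
\end{rem}

\end{document}
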